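\documentclass[aps,preprint,tightenlines]{revtex4-1}
\usepackage{amsmath}
\newcommand{\EE}{e^+e^-}
\newcommand{\DD}{D\bar{D}^{*}}

\begin{document}

\title{\boldmath Production-independent bounds from the cross sections of
$\EE\to\pi Z_c(3900)\to\pi\pi J/\psi$ and $\EE\to\pi Z_c(3900)\to\pi\DD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $R$ of the $\DD$ and $\pi J/\psi$ yields of $Z_c(3900)$ is usually quoted as a
ratio of branching fractions, or converted into one with a production model. We find what
$R$ determines when the production is arbitrary. Unitarity gives an exact sum rule, which
bounds $1/R$ by the mean of $|S_{12}/S_{22}|^2$ over the $\DD$ spectrum, where $S$ is the
$\pi J/\psi$--$\DD$ scattering matrix. The bound is optimal. For a Flatt\'e matrix it
limits the ratio of partial widths at the pole to $R_Z\le4R+2r$, where $r$ is the
hidden-charm width in units of the $\pi J/\psi$ width. A combined fit with no line shape
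in $\sqrt{s}$ gives $R=12.0^{+3.1}_{-2.2}$ if $R$ is constant, although the two available
energies differ by $2.4\sigma$. Taking the published signals at face value, we find at
90\% C.L. that the $\DD$ inelasticity exceeds 8\% at some energy, and that $R_Z<45$ for
$r\le3.2$. An estimate of the shape of the $\pi J/\psi$ peak lowers the latter limit to 22.
\end{abstract}

\maketitle

Since the discovery of $X(3872)$~\cite{X} and $Y(4260)$~\cite{Y}, many charmonium-like
states have been found that the quark model does not easily accommodate. One of the
clearest cases is $Z_c(3900)$, which is charged and decays to charmonium. It has been seen
in $\pi J/\psi$~\cite{Zc} and $\DD$~\cite{DD14,DD15}, has $J^P=1^+$~\cite{PWA17}, and has
a neutral partner~\cite{DD0,PWA20}. The relative strength of the two decays is one of the
main tests of its structure.

BESIII first measured this ratio to be $6.2\pm1.1\pm2.7$~\cite{DD14}. Zhang and
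Zhu~\cite{ZZ} fitted both cross sections with one Breit-Wigner function in $\sqrt{s}$ and
obtained $16\pm6$, with a mass of $(4232\pm5)$~MeV and a width of $(65\pm21)$~MeV for the
vector state. BESIII has since measured these parameters to be $(4225.7\pm4.1\pm3.4)$~MeV
and $(57.5\pm9.4\pm12.1)$~MeV~\cite{PWA25}, but the ratio has not settled. Fits that
include lattice levels give central values from 1.9 to 12.2~\cite{Sadl}. The recent
analysis of Chen, Du and Guo~\cite{CDG}, with a specified set of contact and triangle
diagrams, gives the coupling ratio $|g_{\DD}/g_{\pi J/\psi}|=8.58\pm0.20$. All these
numbers assume a production amplitude. This matters at a threshold, where triangle
singularities can be important~\cite{triangle} and ratios of events can depend on the
source~\cite{source}.

In this paper, we remove that assumption. Relating a cusp to the rate of the channel that
opens is the idea of Cabibbo's method~\cite{Cabibbo}, and the two $Z_c$ channels were
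related in a loop model in Ref.~\cite{GHWZ}. Unitarity bounds on form factors from
inelastic rates~\cite{EL} and from Hardy-space methods~\cite{Okubo} are also well known.
What is new, to our knowledge, is the sum rule for the yields, its optimality, and the
resulting bounds on the $Z_c(3900)$ branching ratio.

Table~\ref{tab:data} lists cross sections at the two energies where both final states
have been measured. We add statistical and systematic errors in quadrature and neglect
correlations. Following isospin symmetry, we double the neutral values and average them
with the charged ones. This gives $d_i\pm\Delta d_i$ for $\DD$ and $j_i\pm\Delta j_i$ for
$\pi J/\psi$. We leave the true cross section free at each energy, so no vector resonance
is assumed. Minimizing over these free values gives~\cite{Fieller}
\begin{equation}
\chi^2(R)=\sum_i\frac{(d_i-Rj_i)^2}{\Delta d_i^2+R^2\Delta j_i^2}.
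\label{eq:chi}
\end{equation}
The minimum is 5.8 at $R=12.0$, and $\chi^2=6.8$ at $R=9.8$ and $15.1$. Hence
\begin{equation}
R=12.0^{+3.1}_{-2.2}.
\label{eq:R}
\end{equation}
The error is about half that of Ref.~\cite{ZZ}, and $\chi^2/\text{ndf}=8.2/5$ when the
four isospin comparisons are included. However, the ratios at the two energies differ by
$2.4\sigma$. This may come from the different amplitude models used in the measurements,
but we show below that $R$ need not be constant.

\begin{table}[htbp]
\caption{Cross sections in pb. The charged modes include both charges.}
\label{tab:data}
\begin{tabular}{lcc}
\hline\hline
 & $\sqrt{s}=4.23$ GeV & $\sqrt{s}=4.26$ GeV\\
\hline
$\pi^\pm Z_c^\mp\to\pi^\pm(\DD)^\mp$~\cite{DD15}
 & \quad$141.6\pm7.9\pm12.3$\quad & \quad$108.4\pm6.9\pm8.8$\quad\\
$\pi^0Z_c^0\to\pi^0(\DD)^0$~\cite{DD0} & $77\pm13\pm17$ & $47\pm9\pm10$\\
$\pi^\pm Z_c^\mp\to\pi^+\pi^-J/\psi$~\cite{PWA17}
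 & $21.8\pm1.0\pm4.4$ & $11.0\pm1.2\pm5.4$\\
$\pi^0Z_c^0\to\pi^0\pi^0J/\psi$~\cite{PWA20}
 & $6.14\pm1.09\pm4.31$ & $2.34\pm0.82\pm0.74$\\
\hline
$d_i$ & $142.9\pm13.8$ & $106.3\pm10.3$\\
$j_i$ & $19.85\pm4.02$ & $5.55\pm2.05$\\
$R$ & $7.2^{+2.0}_{-1.4}$ & $19^{+11}_{-5}$\\
\hline\hline
\end{tabular}
\end{table}

To see what $R$ measures, fix $\sqrt{s}$ and consider the $1^+$ system recoiling against
the pion. Let $E$ be its mass measured from the $\DD$ threshold. We label $\pi J/\psi$ by
1, the $S$-wave $\DD$ channel by 2, and the set of all open hidden-charm channels,
including 1, by $h$. Let $f_j^\pm$ be the production amplitudes at $E\pm i0$, normalized
so that $d\sigma_j/dE=|f_j^+|^2$. Sums over helicities and over the $\pi J/\psi$ partial
waves are implied in squared moduli. Subenergy unitarity~\cite{Aitchison} states that
\begin{equation}
f^+=Sf^-,
\label{eq:unit}
\end{equation}
where $S$ is the unitary scattering matrix of the channels open at $E$.

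We work in an interval $(E_-,E_+)$ that contains $E=0$ and no other threshold, and we
assume the usual local analyticity. That is, $f_h^+$ and the block $S_{hh}$ continue
analytically to just above the interval, $f_h^-$ continues to just below it, and all
boundary values are H\"older continuous. We also assume $S_{22}\ne0$ on $[0,E_+]$. Since
$|\det S_{hh}|=|S_{22}|$ for a unitary matrix, $S_{hh}$ is then invertible. Nothing is
assumed about the form of the source.

Define $F(z)=f_h^+(z)$ above the interval and
$F(z)=[S_{hh}(z^*)^\dagger]^{-1}f_h^-(z)$ below it. For $E<0$, $S_{hh}$ is unitary and
Eq.~(\ref{eq:unit}) shows that $F$ has no jump. Thus $F$ is the continuation of $f_h^+$ to
the second sheet. For $E>0$, the relations $f^-=S^\dagger f^+$ and $S^\dagger S=1$ give
\[
f_h^-=S_{hh}^\dagger f_h^++S_{2h}^\dagger f_2^+,\qquad
S_{hh}^\dagger S_{h2}+S_{2h}^\dagger S_{22}=0 .
\]
Multiplying both by $(S_{hh}^\dagger)^{-1}$, we obtain
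\begin{equation}
F(E+i0)-F(E-i0)=\frac{S_{h2}}{S_{22}}\,f_2^+ .
\label{eq:jump}
\end{equation}
The $\pi J/\psi$ component can therefore be written as
\begin{equation}
f_1^+=B+Z(E+i0),\qquad
Z(z)=\frac{1}{2\pi i}\int_0^{E_+}\frac{q(E)f_2^+(E)}{E-z}\,dE,\qquad
q=\frac{S_{12}}{S_{22}} .
\label{eq:Z}
\end{equation}
The remainder $B=F_1-Z$ has no jump, so by Morera's theorem it is analytic across the
whole interval, including the threshold. Every singularity that is reached only through
the $\DD$ cut belongs to $Z$. This includes a third-sheet resonance, a virtual state, a
cusp and a triangle singularity. We call $Z$ the signal and $B$ the background. A
second-sheet pole would belong to $B$, and we return to this case below.

Let $w=qf_2^+$ on $[0,E_+]$ and $w=0$ elsewhere, and write
$w(E)=(2\pi)^{-1/2}\int\hat w(\tau)e^{iE\tau}d\tau$. The Cauchy integral splits this
Fourier integral in two: $Z(E+i0)$ is the part with $\tau>0$, and $-Z(E-i0)$ is the part
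with $\tau<0$. Define
\[
\sigma_1=\int_{-\infty}^{\infty}|Z(E+i0)|^2dE,\quad
\tilde\sigma_1=\int_{-\infty}^{\infty}|Z(E-i0)|^2dE,\quad
\sigma_2=\int_0^{E_+}|f_2^+|^2dE,
\]
and $R=\sigma_2/\sigma_1$. Plancherel's theorem gives the exact sum rule
\begin{equation}
\sigma_1+\tilde\sigma_1=\sigma_2\,\langle|q|^2\rangle_2 ,
\label{eq:sum}
\end{equation}
where $\langle\cdot\rangle_2$ is the mean over the $\DD$ spectrum. Since
$\tilde\sigma_1\ge0$, and since $1-|S_{22}|^2\ge|q|^2|S_{22}|^2$ by unitarity,
\begin{equation}
\frac1R\le\langle|q|^2\rangle_2\le\max_E|q|^2,\qquad
\max_E\,(1-|S_{22}|^2)\ge\frac{1}{1+R}.
\label{eq:main}
\end{equation}
These inequalities hold for every production mechanism. They need neither a pole nor the
rates of other hidden-charm channels. An experiment sees only part of the integral
$\sigma_1$ and counts $\DD$ events beyond $E_+$. Both effects increase the ratio, so the
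inequalities also hold for the measured $R$.

The first inequality cannot be improved, even if the $\DD$ spectrum is known exactly.
Equation~(\ref{eq:unit}) leaves $f_2^+$ free. Indeed, for any choice of it, we may take
$f_h^+$ to be the Cauchy integral $Z_h$ of the jump~(\ref{eq:jump}). Then
$f_h^-=S_{hh}^\dagger Z_h(E-i0)$, which is analytic below the interval as required. Now
replace $f_2^+$ by $e^{iEt}f_2^+$. The $\DD$ spectrum is unchanged, while
\[
\sigma_1(t)=\int_{-t}^{\infty}|\hat w(\tau)|^2d\tau
\]
rises continuously from 0 to $\sigma_2\langle|q|^2\rangle_2$ as $t$ runs over the real
line. Hence every $R>1/\langle|q|^2\rangle_2$ occurs for the same $S$ matrix and the same
$\DD$ spectrum. Large positive $t$ describes mesons that are produced apart and then
collide, as in a triangle singularity. Large negative $t$ describes mesons that are
already separating. In particular, a large $R$ does not by itself imply weak conversion to
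hidden charm.

A bound on the other side follows if the phase of the source is restricted. Suppose that
the phase of $w$ stays within $\psi\le\pi/4$ of a constant $\phi$, modulo $\pi$. Write
$w=e^{i\phi}(w_R+iw_I)$ with real $w_R$ and $w_I$. The moduli $|\hat w_R|$ and
$|\hat w_I|$ are even in $\tau$, so only the cross term survives in
$\sigma_1-\tilde\sigma_1=\int\mathrm{sgn}(\tau)|\hat w|^2d\tau$. In terms of $L^2$ norms,
this term is at most $2\|w_R\|\|w_I\|$ in modulus. As $\|w_I\|\le\|w\|\sin\psi$, this is
at most $\|w\|^2\sin2\psi$, and Eq.~(\ref{eq:sum}) gives
\begin{equation}
\frac{1-\sin2\psi}{2}\,\langle|q|^2\rangle_2\le\frac1R\le
\frac{1+\sin2\psi}{2}\,\langle|q|^2\rangle_2 .
\label{eq:two}
\end{equation}
To lowest order in the conversion, $q$ has the phase $\delta_1-\delta_2+\pi/2$, where
$\delta_j$ are the phase shifts. If $f_2^+$ obeys Watson's theorem and $\delta_1$ is
negligible, then $\psi=0$. In that limit the yields determine
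$\langle|q|^2\rangle_2=2/R$, whatever the size of the source.

We can also use the shape of the $\pi J/\psi$ signal in place of the $\DD$ spectrum. For
$z_0=x+iy$ with $y>0$, the Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:Z}) gives
\begin{equation}
\frac{\xi}{R}\le\langle|q|^2\rangle_{z_0}\equiv
\frac{y}{\pi}\int_0^{E_+}\frac{|q|^2\,dE}{|E-z_0|^2},\qquad
\xi=\frac{4\pi y\,|Z(z_0)|^2}{\sigma_1}.
\label{eq:shape}
\end{equation}
By Cauchy's formula, $\xi$ is the squared overlap of the normalized signal with the
normalized Breit-Wigner amplitude $\propto1/(E-z_0^*)$. It is close to 1 when that
amplitude describes the peak. The Lorentzian has weight $1-(\arg z_0)/\pi$ above
threshold, so
\begin{equation}
\max_E|q|^2\ge\frac{\xi}{R\,[1-(\arg z_0)/\pi]} .
\label{eq:max}
\end{equation}

We next convert these results into bounds on the branching ratio at the pole. For this
step we take a Flatt\'e matrix~\cite{Flatte},
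\begin{equation}
S_{jl}=\delta_{jl}-\frac{iv_jv_l}{D(k)},\qquad
D(k)=E-E_f+\frac{i}{2}(\lambda k+\Gamma_h),\qquad E=\frac{k^2}{2\mu}.
\label{eq:flatte}
\end{equation}
Here $\mu$ is the $\DD$ reduced mass and $v_2^2=\lambda k$. The hidden-charm widths
$v_j^2=\Gamma_j$ are constant, and their sum is $\Gamma_h=r\Gamma_1$. It follows that
$S_{22}=D(-k)/D(k)$ and $q=-iv_1v_2/D(-k)$.

Write $2\mu D=(k-k_1)(k-k_2)$. The sum of the roots is imaginary, so
$k_1=a-ib_1=\kappa e^{-i\alpha}$ and $k_2=-a-ib_2$, where we choose $a>0$. Comparing
coefficients gives
\[
\beta\equiv b_1+b_2=\mu\lambda,\qquad a(b_1-b_2)=\mu\Gamma_h .
\]
The third-sheet pole is at $E_p=k_1^2/2\mu$, and its width is
$2ab_1/\mu=\lambda a+\Gamma_h$. The two terms are the open-charm and hidden-charm partial
widths. The branching ratio at the pole is therefore
\begin{equation}
R_Z=\frac{\lambda a}{\Gamma_1}
=\frac{a}{p_1}\left|\frac{g_{\DD}}{g_{\pi J/\psi}}\right|^2,
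\label{eq:RZ}
\end{equation}
where $p_1$ is the $\pi J/\psi$ momentum. With $\delta=r/R_Z$, we have
$b_{1,2}=\beta(1\pm\delta)/2$. If $b_2\le0$, which includes the case of a second-sheet
pole, then $R_Z\le r$ and the bounds below hold trivially. We may thus assume $b_2>0$.

In this model, $Z$ is the usual resonant term for any source. The production amplitudes
have the form (compare Ref.~\cite{Hanhart})
\[
f_j^+=s_j+\frac{v_jP(E+i0)}{D(k)},\qquad
P(z)=P_0+\frac{1}{2\pi}\int_0^\infty\frac{v_2s_2}{z-E}\,dE .
\]
Here $s_2(E)$ is an arbitrary complex amplitude for direct $\DD$ production, and its loop
includes the triangle diagrams. The jump of $P$ is $-iv_2s_2$, so the jump of $v_1P/D$ is
$-iv_1v_2f_2^+/D(-k)=qf_2^+$. For $b_2>0$, the function $v_1P/D$ has no pole in the cut
plane and vanishes at infinity. It therefore equals $Z$ with $E_+\to\infty$.

In terms of the roots,
\begin{equation}
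|q|^2=\frac{4\beta^2a}{R_Z}\,
\frac{k}{[(k+a)^2+b_1^2]\,[(k-a)^2+b_2^2]} .
\label{eq:q}
\end{equation}
The first bracket equals $k^2+2ak+\kappa^2\ge2k(a+\kappa)$, and the second is at least
$b_2^2$. Hence $|q|^2\le8\cos\alpha/[(1+\cos\alpha)R_Z(1-\delta)^2]$. Using
Eq.~(\ref{eq:main}) and $R_Z(1-\delta)^2\ge R_Z-2r$, we find
\begin{equation}
R_Z\le2r+\frac{8\cos\alpha}{1+\cos\alpha}\,R\le4R+2r .
\label{eq:free}
\end{equation}
The last form holds for any pole position. The factor 4 is optimal: for a narrow resonance
with $r\ll R_Z$, $\max|q|^2$ tends to $4/R_Z$, and a $\DD$ spectrum concentrated at this
maximum approaches equality in Eq.~(\ref{eq:main}) as $t\to\infty$.

To use the signal shape, replace $b_1$ by the smaller number $b_2$ in the first bracket of
Eq.~(\ref{eq:q}). The denominator becomes $|Q|^2$ with $Q=(k+ib_2)^2-a^2$, and
$k/|Q|^2=\mathrm{Im}(-1/Q)/2b_2$. The function $-1/Q$ is bounded and analytic in the upper
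half of the $E$ plane, and it is real for $E<0$. By Poisson's formula, the Lorentzian mean
of its imaginary part equals the value at $z_0$. At $z_0=E_p^*$ we have $k=a+ib_1$ and
$Q=i\beta(2a+i\beta)$, so
\[
\langle|q|^2\rangle_{z_0}\le
\frac{4\beta^2a}{R_Z}\,\frac{1}{2b_2}\,\frac{2a}{\beta(4a^2+\beta^2)}
=\frac{2}{R_Z-r}\,\frac{4a^2}{4a^2+\beta^2}.
\]
Since $\beta/2a=\tan\alpha/(1+\delta)$, Eq.~(\ref{eq:shape}) becomes
\begin{equation}
R_Z\le r+\frac{2R}{\xi}\left[1+\frac{\tan^2\alpha}{(1+r/R_Z)^2}\right]^{-1}.
\label{eq:pole}
\end{equation}
The right side decreases with $R_Z$, so equality gives a unique upper limit.

For the numerical limits we use the pole of Ref.~\cite{CDG}, $(3879.6-32.2i)$~MeV, with
the threshold at 3875.8~MeV and $\mu=968$~MeV. This gives $\alpha=41.6^\circ$,
$\cos\alpha=0.747$, $\tan^2\alpha=0.790$ and $p_1/a=3.70$. We consider $r=1$ and $r=3.2$.
The second value includes the evidence for $Z_c\to\rho\eta_c$, with a cross section of
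$(48\pm11\pm11)$~pb at 4.23~GeV~\cite{rho}, relative to 21.8~pb for $\pi J/\psi$.

The dominant $\pi J/\psi$ input at 4.23~GeV was fitted with a Flatt\'e shape~\cite{PWA17},
so we estimate $\xi$ from $Z\propto1/D$ with $\Gamma_h\to0$. The integrals of $|D|^{-2}$
above and below threshold are $(\pi-2\alpha)/(|E_p|\sin2\alpha)$ and
$[1-(\pi/2-\alpha)\tan\alpha]/(|E_p|\cos^2\alpha)$. With $|D(z_0)|=4|E_p|\sin\alpha$,
\begin{equation}
\xi=\frac{\pi\cos^3\alpha}{2\sin\alpha\,[1+(\pi-2\alpha)\cot2\alpha]}=0.82 .
\end{equation}
We adopt $\xi=0.75$ to allow for the finite mass range and the variation of phase space.
This value is an estimate, and it does not enter Eqs.~(\ref{eq:main}) and~(\ref{eq:free}).

The bounds hold at each $\sqrt{s}$ separately, so the smallest $R$ gives the strongest
constraint. The 4.23~GeV term of Eq.~(\ref{eq:chi}) reaches 2.71 at $R=11.1$, which is a
one-sided 95\% limit. We quote it at 90\% C.L. because we have chosen the better of two
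energies. Table~\ref{tab:bounds} lists the results. For $r\le3.2$, the limits on $R_Z$
imply $\mathcal{B}(Z_c\to\pi J/\psi)=1/(R_Z+r)>2.1\%$ from the yields alone, and $>4.0\%$
with the signal shape.

\begin{table}[htbp]
\caption{Lower limits on the largest inelasticity and upper limits on $R_Z$ for arbitrary
production. The limits on $R_Z$ assume Eq.~(\ref{eq:flatte}) and are given for $r=1$
($r=3.2$). The columns with the signal shape use $\xi=0.75$.}
\label{tab:bounds}
\begin{tabular}{lcccc}
\hline\hline
 & \multicolumn{2}{c}{$\max(1-|S_{22}|^2)$} & \multicolumn{2}{c}{$R_Z$}\\
Input $R$ & \quad yields\quad & \quad with shape\quad
 & \quad yields\quad & \quad with shape\quad\\
 & Eq.~(\ref{eq:main}) & Eq.~(\ref{eq:max}) & Eq.~(\ref{eq:free}) & Eq.~(\ref{eq:pole})\\
\hline
7.2 (central value) & 0.122 & 0.162 & 26.6 (31.0) & 12.4 (15.6)\\
11.1 (90\% C.L.) & 0.083 & 0.112 & 40.0 (44.4) & 18.3 (21.7)\\
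22.2 (twice the limit) & 0.043 & 0.059 & 78.0 (82.4) & 34.9 (38.6)\\
\hline\hline
\end{tabular}
\end{table}

For two channels, the limit $R_Z<18.3$ corresponds to $|g_{\DD}/g_{\pi J/\psi}|<8.2$. This
is close to the value $8.58\pm0.20$ that Ref.~\cite{CDG} obtains with a definite production
model. A Flatt\'e matrix with that pole and coupling ratio has $R_Z=19.9$, and
Eq.~(\ref{eq:pole}) then requires $R\ge16.2\,\xi\approx12$ at every $\sqrt{s}$. The ratio
at 4.23~GeV is about $2\sigma$ lower. The comparison is only indicative, because the
amplitude of Ref.~\cite{CDG} is not exactly of Flatt\'e form.

The numerical limits rest on two identifications that we have not proved. First, the
fitted $\pi J/\psi$ signal is taken to be $Z$. This neglects the interference of the two
$Z_c$ bands and any background absorbed into the fitted peak. For the inelasticity limits,
it also requires that the peak not come from a second-sheet pole, in agreement with the
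third-sheet pole of Ref.~\cite{CDG}. Second, the fitted $\DD$ signal is taken to be the
whole rate in this partial wave. If part of the incoherent phase-space term of
Ref.~\cite{DD15} belongs to the same wave, $R$ is larger. In addition, the cross sections
tabulated in Ref.~\cite{PWA25} are not included here, and they may shift $R$. The last row
of Table~\ref{tab:bounds} shows the effect of an overall factor of two.

In summary, we have derived an exact sum rule for the yields of
$\EE\to\pi Z_c(3900)\to\pi\pi J/\psi$ and $\EE\to\pi Z_c(3900)\to\pi\DD$. For arbitrary
production, their ratio gives an optimal lower bound on $\DD\to\pi J/\psi$ conversion and
no upper bound. For a Flatt\'e matrix it limits the branching ratio at the pole to
$R_Z\le4R+2r$. Under the identifications above, the $\DD$ inelasticity exceeds 8\% and
$R_Z<45$ at 90\% C.L., or $R_Z<22$ with the estimated signal shape. If $R$ is constant, a
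fit with no line shape in $\sqrt{s}$ gives $R=12.0^{+3.1}_{-2.2}$. We do not improve the
mass and width of the vector state, nor the statistical precision reached within a fixed
production model. A measurement of the full $1^+$ $\DD$ rate at the energies of
Ref.~\cite{PWA25} would give a bound at each of them, and the inelasticity limit can be
tested directly in lattice QCD.

\end{document}
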